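\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{\bf Parameterized discrete uniformization and curvature flows for polyhedral surfaces: the full range of the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all parameters $\alpha$ for which the discrete uniformization theorem holds for the combinatorial $\alpha$-curvature. Every piecewise linear metric on a closed surface $S$ is discrete conformal to one of constant $\alpha$-curvature unless $\chi(S)>0$ and $\alpha=1$, and in that case there are counterexamples. This follows from a Kazdan-Warner type theorem, which decides exactly when the signs of a function guarantee that it is an $\alpha$-curvature. We also find the exact range of parameters for which the $\alpha$-Yamabe flow and the $\alpha$-Calabi flow with surgery always converge, and we show that the known condition $\alpha\chi(S)\le 0$ for rigidity is sharp. The main tool is a two-sided estimate of the cone angles by the conformal factor, uniform on a whole discrete conformal class.
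\end{abstract}

\section{Introduction}

Vertex scaling, due to Ro\v{c}ek-Williams \cite{RW} and Luo \cite{Luo}, is a discrete counterpart of the conformal change of a Riemannian metric. Bobenko-Pinkall-Springborn \cite{BPS} related it to hyperbolic geometry. By letting the triangulation vary under the Delaunay condition, Gu-Luo-Sun-Wu \cite{GLSW} obtained a discrete uniformization theorem for the angle defect. Following the work of Ge-Xu \cite{GX} on circle packings, Xu \cite{Xu} divided the angle defect by the $\alpha$-th power of the conformal factor. Under the condition $\alpha\chi(S)\le0$, he proved existence and uniqueness of metrics for which this $\alpha$-curvature is constant, and convergence of two curvature flows to them. Xu-Zheng \cite{XZ1} later proved existence for $\chi(S)<0$ and all $\alpha$ by constrained minimization, building on an idea of Kou\v{r}imsk\'a \cite{Kou}. For hyperbolic and decorated versions, see \cite{XZ2,XZ3}. These works leave open the existence for $\chi(S)>0$, $\alpha>0$, as well as the uniqueness and the global convergence of the flows for $\alpha\chi(S)>0$. In this paper we settle these three questions.

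Let $S$ be a closed connected surface, not necessarily orientable, with Euler characteristic $\chi=\chi(S)$, and let $V\subset S$ be a set of $N\ge1$ points. A piecewise linear (PL) metric on the marked surface $(S,V)$ is a flat metric whose only singularities are cone points in $V$. We write $\Theta_i$ for the cone angle at $i\in V$ and $K_i=2\pi-\Theta_i$ for the curvature. Then
\begin{equation}\label{GB}
K_i<2\pi,\qquad \sum_{i\in V}K_i=2\pi\chi,
\end{equation}
and in particular $N>\chi$. A vertex scaling by $w=e^u$, $u\in\R^V$, multiplies the length of each edge $ij$ of a triangulation by $w_iw_j$. The discrete conformal class $\D(d_0)$ of a PL metric $d_0$ consists of the metrics reached from $d_0$ by finitely many vertex scalings, each performed on a triangulation that is Delaunay before and after the scaling. Metrics are taken up to isometries homotopic to the identity of $(S,V)$. By \cite{GLSW}, the total conformal factor gives a parameterization $u\mapsto d(u)$ of $\D(d_0)$ by $\R^V$ with $d(0)=d_0$.

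\begin{definition}[\cite{Xu}]
For $\alpha\in\R$, the combinatorial $\alpha$-curvature of $d(u)$ with respect to the background metric $d_0$ is
\[
R_{\alpha,i}(u)=\frac{K_i(u)}{w_i^\alpha},\qquad w_i=e^{u_i}.
\]
\end{definition}

We usually write $R_i$ for $R_{\alpha,i}$. Our normalization is that of \cite{Xu}; the parameter in \cite{XZ1} is half of ours.

\medskip
\noindent\textbf{Combinatorial $\alpha$-Yamabe Problem.} \emph{Given a background metric $d_0$, does $\D(d_0)$ contain a metric of constant $\alpha$-curvature?}
\medskip

Our main result says that the answer is affirmative with exactly one exception.

\begin{theorem}\label{thm:unif}
Let $d_0$ be a PL metric on $(S,V)$ and let $\alpha\in\R$.
\begin{description}
\item[(1)] If $\chi\le0$ or $\alpha\ne1$, then $\D(d_0)$ contains a metric of constant $\alpha$-curvature.
\item[(2)] If $\chi>0$ and $\alpha=1$, then every discrete conformal class on $(S,V)$ contains a nonempty open set of background metrics for which the problem has no solution. An explicit example of such a background is the double of a triangle with angles $162^\circ,9^\circ,9^\circ$.
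\end{description}
\end{theorem}

On the sphere with $\alpha>0$ the natural energy is unbounded both above and below (see (\ref{Egrowth})), so we use degree theory instead of minimization. This also applies to nonconstant curvatures. Call $\Rb\in\R^V$ \emph{realizable} if $\Rb=R_\alpha(u)$ for some $u$. Let $p$ and $q$ be the numbers of vertices at which $\Rb$ is positive and negative, respectively. By (\ref{GB}), a realizable function satisfies
\begin{equation}\label{sign}
p>\chi\quad\text{if }\chi>0,\qquad\qquad q\ge1\quad\text{if }\chi<0 .
\end{equation}
The Discrete Kazdan-Warner Question of Xu-Zheng \cite{XZ1} asks whether the sign conditions coming from the Gauss-Bonnet formula are sufficient. For $\alpha\neq 0$ they proved realizability in three cases: $\chi>0$, $\alpha<0$, $\Rb>0$; $\chi<0$, $\Rb\le0$, $\Rb\not\equiv0$; and $\chi=0$, $\Rb\equiv0$. The next theorem answers the question for every surface, every $\alpha\neq 0$ and every pattern of signs.

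\begin{theorem}\label{thm:KW}
Let $d_0$ be a PL metric on $(S,V)$, and let $\alpha\ne0$ and $\Rb\in\R^V$.
\begin{description}
\item[(1)] In each of the following cases, $\Rb$ is realizable if and only if (\ref{sign}) holds:
\[
\begin{array}{ll}
\text{(a) }\chi>0,\ \alpha>1;\qquad &\text{(b) }\chi>0,\ \alpha<1,\ \Rb\ge0;\\[2pt]
\text{(c) }\chi<0,\ \alpha<0;\qquad &\text{(d) }\chi<0,\ \alpha>0,\ \Rb\le0.
\end{array}
\]
\item[(2)] In every other case with $\chi\ne0$, there is a function which has the same sign as $\Rb$ at each vertex and is not realizable.
\item[(3)] Suppose $\chi=0$, and let $u^0$ satisfy $K(u^0)=0$. Then $\Rb$ is realizable if and only if either $\Rb\equiv0$, or $\Rb$ changes sign and $\alpha\sum_i\Rb_ie^{\alpha u^0_i}<0$.
\end{description}
\end{theorem}

Case (d) is due to \cite{XZ1} and is listed for completeness. Part (3) is the discrete analogue of the theorem of Kazdan-Warner \cite{KW} on the torus.

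For $\alpha\chi\le0$, the metric of constant $\alpha$-curvature is unique up to scaling \cite{Xu}. Uniqueness beyond this range is recorded as unknown in \cite{XZ1}. It fails for every remaining pair $(S,\alpha)$. Here and below, solutions are counted as conformal factors $u\in\R^V/\R\one$, where $\one=(1,\dots,1)$.

\begin{theorem}\label{thm:rigid}
Suppose $\alpha\chi>0$.
\begin{description}
\item[(1)] There are a set $V\subset S$ and a PL metric $d_0$ on $(S,V)$ for which the combinatorial $\alpha$-Yamabe problem has at least two solutions.
\item[(2)] If $\chi>0$, then for every $V$ and for an open dense set of background metrics in each discrete conformal class, the number of solutions is at least $\binom{N-1}{\chi-1}$ when $0<\alpha<1$, and at least $\binom{N-1}{\chi}$ when $\alpha>1$.
\end{description}
\end{theorem}

Finally we turn to the flows. The surgery by flipping is built into the parameterization $d(u)$, so both flows are ordinary differential equations on $\R^V$.

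\begin{definition}[\cite{Xu}]
Set $L=\partial K/\partial u$ and $R_{av}=2\pi\chi/\sum_iw_i^\alpha$. The combinatorial $\alpha$-Yamabe flow and $\alpha$-Calabi flow with surgery are, respectively,
\begin{equation}\label{flows}
\frac{du_i}{dt}=R_{av}-R_i\qquad\text{and}\qquad\frac{du_i}{dt}=-\frac{1}{w_i^{\alpha}}(LR)_i ,
\end{equation}
with initial value $u(0)=0$.
\end{definition}

Both flows converge if $\alpha=0$ \cite{GLSW,ZX} and, more generally, if $\alpha\chi\le0$ \cite{Xu}.

\begin{theorem}\label{thm:flow}
Fix $S$, $\alpha$ and one of the two flows (\ref{flows}). The flow exists for all time and converges to a metric of constant $\alpha$-curvature for every $V$ and every $d_0$ if and only if one of the following holds:
\[
\chi\le0;\qquad\quad \chi=1\text{ and }\alpha<1;\qquad\quad \chi=2\text{ and }\alpha\le0 .
\]
\end{theorem}

\begin{remark}
In the exceptional case $\chi>0$, $\alpha=1$, we do not characterize the background metrics that admit a solution. In Theorem \ref{thm:flow} we claim no rate of convergence when $\alpha\chi>0$.
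\end{remark}

The proofs rest on Proposition \ref{prop:key}, which says that the products $w_i\Theta_i$ at the different vertices are comparable, uniformly on the whole conformal class. It makes the $\alpha$-curvature map a bounded perturbation of an explicit map whose degree can be counted by hand. Degree theory is a standard approach to the smooth Nirenberg problem \cite{CGY}. It was used for Kazdan-Warner equations on graphs by Sun-Wang \cite{SW}, and for the angle defect of spherical vertex scalings by Liu-Xu \cite{LX}.

Section \ref{sec2} recalls the theory of \cite{GLSW} and proves the estimate. Section \ref{sec3} contains the proofs of Theorems \ref{thm:unif}, \ref{thm:KW} and \ref{thm:rigid}, and Section \ref{sec4} contains the proof of Theorem \ref{thm:flow}.

\section{Cone angles on discrete Riemann surfaces}\label{sec2}

\subsection{The discrete conformal theory of Gu-Luo-Sun-Wu}

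Triangulations may have loops and multiple edges, so different corners of a triangle may lie at the same vertex. If $\beta,\beta'$ are the two angles facing an edge $e$, we put $\omega_e=\cot\beta+\cot\beta'$. A triangulation is Delaunay if $\beta+\beta'\le\pi$, equivalently $\omega_e\ge0$, for every edge. We use the following facts from \cite[Theorem 1.2 and Sections 3--5]{GLSW}; see also \cite[Section 2]{XZ1}. The finiteness in (a) is a theorem of Akiyoshi, reproved in \cite{GLSW}.

\begin{theorem}[\cite{GLSW}]\label{thm:GLSW}
Let $d_0$ be a PL metric on $(S,V)$.
\begin{description}
\item[(a)] The space $\R^V$ is covered by finitely many closed sets $D_\T$, indexed by triangulations of $(S,V)$, each convex in the coordinates $w_i^{-2}$. For each $\T$ there are constants $\lambda_e>0$ such that, for $u\in D_\T$, $\T$ is a Delaunay triangulation of $d(u)$ in which the edge $e=ij$ has length $l_e=\lambda_ew_iw_j$.
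\item[(b)] The map $u\mapsto K(u)$ is the gradient of a $C^2$ convex function $W$. Its Jacobian $L$ has kernel $\R\one$, and for $u\in D_\T$,
\[
f^TLf=\sum_{e=ij}\omega_e(f_i-f_j)^2 .
\]
\item[(c)] $K$ induces a $C^1$ diffeomorphism from $\R^V/\R\one$ onto the set defined by (\ref{GB}).
\item[(d)] The horocycle length $h_i=\sum l_{jk}/(l_{ij}l_{ik})$, where the sum runs over the corners at $i$ of a Delaunay triangulation of $d(u)$, satisfies $h_i(u)=h_i(0)w_i^{-2}$.
\end{description}
\end{theorem}

On $D_\T$, the function $W$ and its first two derivatives agree with those of Luo's energy for $\T$, after adding a constant. That energy is real analytic on the open set where the triangle inequalities for $\T$ hold, which contains $D_\T$. In particular $L$ is locally Lipschitz, because a segment in the coordinates $w_i^{-2}$ is a finite union of segments each lying in one $D_\T$. Hence the flows (\ref{flows}) have unique maximal solutions.

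If the background $d_0$ is replaced by $d(b)$, then $d(u)$ has conformal factor $u-b$. Therefore
\begin{equation}\label{base}
d(u)\text{ solves the $\alpha$-Yamabe problem for }d(b)\iff e^{\alpha b_i}R_i(u)\text{ is independent of }i .
\end{equation}

From now on $c$ and $C$ denote positive constants that may depend on $(S,V,d_0)$ and $\alpha$, but not on $u$. We write $A\asymp B$ for $cB\le A\le CB$, and we set
\[
m=\min_{j\in V}w_j .
\]

\subsection{A two-sided estimate for cone angles}

In this subsection $u\in D_\T$, and lengths and angles are those of $\T$ in $d(u)$.

\begin{lemma}\label{lem:two}
If a triangle has corners at $i,j,k$ with $w_i\le w_j\le w_k$, then $w_j\le Cm$.
\end{lemma}

\begin{proof}
The sides of the triangle satisfy
\begin{equation}\label{sides}
l_{jk}:l_{ik}:l_{ij}=\frac{\lambda_{jk}}{w_i}:\frac{\lambda_{ik}}{w_j}:\frac{\lambda_{ij}}{w_k}.
\end{equation}
So the triangle inequality gives $w_j\le Cw_i$. Hence the minimum of $w$ on any side of a triangle is at most $C$ times its minimum on the triangle, and the minima of $w$ on adjacent triangles are comparable. Since $S$ is connected, all these minima are comparable to $m$.
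\end{proof}

By a \emph{strip} we mean a closed curve $\gamma$ in $S\setminus V$ that crosses edges $e_1,\dots,e_n$ transversally in cyclic order, with $n\geq 1$, and never leaves a triangle by the side through which it entered. Between $e_t$ and $e_{t+1}$ it cuts off a corner of a triangle $\Delta_t$. Let $\theta_t$ be the angle of this corner, call its vertex a \emph{pivot} of $\gamma$, and put $\Theta_\gamma=\sum_t\theta_t$. A small circle around a vertex $i$ is a strip with $\Theta_\gamma=\Theta_i$. Angle sums of this kind are familiar from Rivin's work on Delaunay triangulations and ideal polyhedra \cite{Rivin}.

\begin{lemma}\label{lem:strip}
Every strip $\gamma$ has the following properties.
\begin{description}
\item[(1)] $\sum_t\omega_{e_t}\ge\Theta_\gamma$.
\item[(2)] If $\Theta_\gamma\le\pi/6$, then $\omega_{e_t}\le C\Theta_\gamma$ for all $t$.
\item[(3)] $\Theta_\gamma\ge c\,m/w_i$ for every pivot $i$.
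\end{description}
\end{lemma}

\begin{proof}
Let $\frac\pi2-a_t$ and $\frac\pi2-b_t$ be the angles of $\Delta_t$ facing $e_t$ and $e_{t+1}$. Then $a_t+b_t=\theta_t$, and the Delaunay condition at $e_t$ reads $\phi_t:=b_{t-1}+a_t\ge0$. Thus $\sum_t\phi_t=\Theta_\gamma$. Since $\tan'\ge1$, we have
\[
\omega_{e_t}=\tan a_t-\tan(-b_{t-1})\ge\phi_t,
\]
which proves (1).

Next, $a_{t+1}-a_t=\phi_{t+1}-\theta_t$, and all partial sums of the $\phi_t$ and of the $\theta_t$ lie in $[0,\Theta_\gamma]$. Hence $|a_s-a_t|\le\Theta_\gamma$ for all $s,t$. Let $e_t$ be a longest edge crossed by $\gamma$. A longer side faces a larger angle, so $a_t\le b_t$ and $b_{t-1}\le a_{t-1}$. Thus $a_t$ and $b_{t-1}$ are both at most $\Theta_\gamma/2$. Their sum is nonnegative, so $|a_t|\le\Theta_\gamma/2$. The same argument applies to the reversed curve, and we obtain
\[
|a_s|,\ |b_s|\le\tfrac32\Theta_\gamma\qquad\text{for all }s .
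\]
If $\Theta_\gamma\le\pi/6$, these numbers are at most $\pi/4$, and (2) follows. In that case, let $\Delta_t$ have its pivot at $i$ and its other corners at $j,k$. The sine of the angle at $j$ is at least $1/\sqrt2$, so the sine law and (\ref{sides}) give
\[
\Theta_\gamma\ge\sin\theta_t\ge\frac{1}{\sqrt2}\,\frac{\lambda_{jk}w_j}{\lambda_{ik}w_i}\ge c\,\frac m{w_i}.
\]
If $\Theta_\gamma>\pi/6$, then (3) holds because $m\le w_i$.
\end{proof}

\begin{proposition}\label{prop:key}
There is a constant $C=C(S,V,d_0)$ such that, for all $u\in\R^V$ and $i\in V$,
\[
C^{-1}\,\frac{\min_jw_j}{w_i}\le\Theta_i(u)\le C\,\frac{\min_jw_j}{w_i}.
\]
\end{proposition}

\begin{proof}
The lower bound is Lemma \ref{lem:strip}(3) for a small circle around $i$.

In a Euclidean triangle with longest side $l_{\max}$, the angle $\theta$ facing a side $l$ is at most $\pi l/l_{\max}$. This is clear if $l=l_{\max}$. Otherwise $\theta$ is acute and $\frac2\pi\theta\le\sin\theta\le l/l_{\max}$. For a corner at $i$, (\ref{sides}) and Lemma \ref{lem:two} give $l/l_{\max}\le Cm/w_i$. Summing over the corners at $i$ gives the upper bound.
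\end{proof}

The qualitative statement that $\Theta_i\to0$ when $w_i/m\to\infty$ underlies the compactness arguments of \cite{GLSW,Kou}. We need the exact order, from both sides.

\begin{corollary}\label{cor:W}
Uniformly on $\R^V$,
\[
W(u)=2\pi\sum_i(u_i-\min u)+2\pi\chi\min u+O(1).
\]
\end{corollary}

\begin{proof}
Since $W(u+t\one)=W(u)+2\pi\chi t$, we may assume $\min u=0$. Then
\[
W(u)-W(0)=2\pi\sum_iu_i-\sum_i\int_0^1\Theta_i(tu)\,u_i\,dt ,
\]
and each integral lies between $0$ and $C\int_0^1e^{-tu_i}u_i\,dt\le C$.
\end{proof}

The next lemma is needed only for the $\alpha$-Calabi flow on the projective plane.

\begin{lemma}\label{lem:gap}
Let $M\ge1$. Suppose that $w_j\le Mm$ for all $j\ne i$, and that $\epsilon=m/w_i$ is small enough in terms of $M$ and $d_0$. Then, with $C$ depending also on $M$,
\[
\sum_{e\ni i}\omega_e\le C\epsilon,\qquad\quad |f_j-f_k|\le C\sqrt{f^TLf}\quad\text{for all }f\in\R^V\text{ and }j,k\ne i .
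\]
\end{lemma}

\begin{proof}
The first bound follows from Proposition \ref{prop:key} and Lemma \ref{lem:strip}(2).

By Lemma \ref{lem:two}, no triangle has two corners at $i$. So the sides facing $i$ form a closed walk that avoids $i$ and visits all its neighbors. Hence the $1$-skeleton stays connected when $i$ is deleted.

Let $V\setminus\{i\}=A\sqcup B$ with $A,B\neq\emptyset$, and choose an edge $e$ from $A$ to $B$. Consider all edges with exactly one endpoint in $A$. Each triangle has zero or two such sides. Joining their midpoints produces disjoint strips, which together cross each such edge once. The strip $\gamma$ crossing $e$ has an endpoint of $e$ as a pivot. By Lemma \ref{lem:strip}(1) and (3), the edges crossed by $\gamma$ have total weight at least $c/M$. Those ending at $i$ contribute at most $C\epsilon$. So some edge from $A$ to $B$ has weight at least $c'=c'(M)>0$.

As the partition was arbitrary, the edges of weight at least $c'$ connect $V\setminus\{i\}$. The second bound now follows from Theorem \ref{thm:GLSW}(b).
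\end{proof}

\section{$\alpha$-curvature on discrete Riemann surfaces}\label{sec3}

Let $\alpha\ne0$. By Theorem \ref{thm:GLSW}(c), we may use $x=K/2\pi$ as a coordinate on $\R^V/\R\one$. It satisfies $\sum_ix_i=\chi$ and $\chi-N<x_i<1$. Define
\[
g(s)=\begin{cases}s(1-s)^\alpha,&0\le s<1,\\ s,&s\le0.\end{cases}
\]
Proposition \ref{prop:key} says that $1-x_i\asymp m/w_i$. Moreover $1-x_i\asymp1$ when $x_i\le0$. Therefore
\begin{equation}\label{model}
|R_i|\asymp m^{-\alpha}|g(x_i)|\qquad\text{for all }i\in V\text{ and }u\in\R^V .
\end{equation}

\subsection{The degree of the $\alpha$-curvature map}

Suppose $\chi\ne0$ and $\Rb$ satisfies (\ref{sign}). Put $I=\{i:\Rb_i\ne0\}$ and
\[
P=\Big\{x\in\R^V:\ \sgn x_i=\sgn\Rb_i\text{ and }x_i<1\text{ for all }i,\ \ \sum_ix_i=\chi\Big\}.
\]
By (\ref{sign}), $P$ is a nonempty, bounded, relatively open convex set of dimension $|I|-1$. Define $\Phi,\Phi_0:P\to\R^I/\R\one$ by
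\[
\Phi(x)=\big[(\log|R_i|)_{i\in I}\big],\qquad\Phi_0(x)=\big[(\log|g(x_i)|)_{i\in I}\big].
\]
Adding $t\one$ to $u$ multiplies $R$ by $e^{-\alpha t}$. Hence $\Phi$ is a well-defined $C^1$ map, and $\Rb$ is realizable if and only if $[(\log|\Rb_i|)_{i\in I}]$ lies in its image.

\begin{proposition}\label{prop:deg}
In cases (a)--(d) of Theorem \ref{thm:KW}, the map $\Phi$ is proper and
\[
|\deg\Phi|=\begin{cases}
\binom{p-1}{\chi}&\text{if }\chi>0,\ \alpha>1,\\[3pt]
\binom{p-1}{\chi-1}&\text{if }\chi>0,\ 0<\alpha<1,\\[3pt]
1&\text{otherwise.}
\end{cases}
\]
In particular $\Phi$ is surjective.
\end{proposition}

\begin{proof}
If $|I|=1$, then $\chi<0$ and both spaces are points. Assume $|I|\ge2$. By (\ref{model}), $\Phi-\Phi_0$ is bounded. So if $\Phi_0$ is proper, the linear homotopy from $\Phi_0$ to $\Phi$ is proper too. It therefore suffices to prove the proposition for $\Phi_0$.

\emph{Step 1: an observation.} Suppose $\chi>0$ and $\alpha>0$. Consider points $x$ with the prescribed signs and with $x_i<1$, but with $\sum_i x_i$ unconstrained, such that $|g(x_i)|\asymp t$ for all $i\in I$, where $t\to0$. Suppose that the coordinates in a set $A$ with $|A|=\chi$ tend to $1$ and the others tend to $0$. Write
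\[
\sum_ix_i-\chi=\sum_{i\in I\setminus A}x_i-\sum_{i\in A}(1-x_i).
\]
The last sum is $\asymp t^{1/\alpha}$. The sum over $I\setminus A$ is $O(t)$, and in case (b) it is $\asymp t$, because $q=0$ and $p>\chi$. Hence, for small $t$,
\begin{equation}\label{end}
\sum_ix_i-\chi<0\ \text{ in case (a)},\qquad\sum_ix_i-\chi>0\ \text{ in case (b)}.
\end{equation}

\emph{Step 2: properness.} Let $x^k\in P$ be a sequence with $\Phi_0(x^k)$ bounded. This means that $|g(x_i^k)|\asymp t_k$ for all $i\in I$ and some $t_k>0$. Pass to a subsequence with $x^k\to x\in\overline P$ and $t_k\to t\in[0,\infty]$.

If $t=\infty$, then $x_i=1$ for all $i\in I$. Hence $p=\chi$, contrary to (\ref{sign}). If $t=0$, then every $x_i$ is $0$ or $1$, and the value $1$ can occur only if $\alpha>0$. Since $\sum_i x_i=\chi\ne0$, we get $\chi>0$, $\alpha>0$, and exactly $\chi$ coordinates equal to $1$. Now (\ref{end}) contradicts $\sum_ix_i^k=\chi$. So $0<t<\infty$. Then $x_i\ne0,1$ for $i\in I$, that is, $x\in P$.

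\emph{Step 3: the degree.} By Sard's theorem, $\Phi_0$ has a regular value $[(\log r_i)_{i\in I}]$ with distinct $r_i>0$. Let $\Gamma$ be the set of all $x$ with the prescribed signs and with $x_i<1$ such that
\[
|g(x_i)|=tr_i\qquad(i\in I)
\]
for some $t>0$. The preimages of the regular value are the zeros of $F=\sum_ix_i-\chi$ on $\Gamma$. Label by $1$ the positive vertex with the largest $r_i$, or any vertex of $I$ if $p=0$. As described below, $\Gamma$ is a disjoint union of curves, each smoothly parameterized by $s=x_1$.

Put $\ell=\log|g|$. Up to a fixed sign, the Jacobian determinant of $\Phi_0$ has the sign of that of the map $x\mapsto\big((\ell(x_j)-\ell(x_1))_{j\in I\setminus\{1\}},F\big)$ on an open subset of $\R^I$. Replace the column $\partial/\partial x_1$ by the derivative along $\Gamma$, which is $(0,\dots,0,dF/ds)^T$. This shows that the local degree at a zero of $F$ is, up to a fixed sign,
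\begin{equation}\label{local}
\sgn\Big(\frac{dF}{ds}\prod_{j\in I\setminus\{1\}}\ell'(x_j)\Big).
\end{equation}

Suppose first that $\alpha<0$ or $p=0$. Then $|g|$ maps the range of each $x_i$, namely $(0,1)$ or $(-\infty,0)$, diffeomorphically onto $(0,\infty)$. So $\Gamma$ is a single curve, and the product in (\ref{local}) has constant sign on it. As $t\to0$ we have $F\to-\chi$. As $t\to\infty$ we have $F\to-\infty$ if $\chi<0$, since then $q\geq1$, and $F\to p-\chi>0$ if $\chi>0$, since then $q=0$. Thus $F$ has opposite signs at the two ends of $\Gamma$, and the degree is $\pm1$.

There remains the case $\alpha>0$, $\chi>0$. On $(0,1)$, the derivative $g'$ is positive before $1/(1+\alpha)$ and negative after it, and $g$ tends to $0$ at both ends. Each $s\in(0,1)$ determines $t=g(s)/r_1$ and all negative coordinates. For a positive vertex $j\ne1$ we have $tr_j<\max g$. So there are exactly two choices for $x_j$, a lower one with $\ell'>0$ and an upper one with $\ell'<0$. Hence $\Gamma$ consists of curves $\Gamma_J$, parameterized by $s\in(0,1)$, where $J$ is the set of those among the $p-1$ positive vertices $j\neq1$ at which the upper choice is made. On $\Gamma_J$ the product in (\ref{local}) has sign $(-1)^{|J|}$.

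At both ends of $\Gamma_J$ we have $t\to0$. The number $n$ of coordinates tending to $1$ is $|J|$ as $s\to0$ and $|J|+1$ as $s\to1$, and the other coordinates tend to $0$. Near an end with $n\neq\chi$, the sign of $F$ is that of $n-\chi$. Near an end with $n=\chi$, it is given by (\ref{end}). So $F$ has different signs at the two ends exactly when $|J|=\chi$ in case (a), and exactly when $|J|=\chi-1$ in case (b). On each such curve $F$ goes from negative to positive. All these curves therefore contribute the same number $\pm1$ to the degree, and the other curves contribute $0$. This gives the stated binomial coefficients, which are nonzero because $p>\chi$.
\end{proof}

\subsection{Prescribing the $\alpha$-curvature}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:KW}}]
Part (1) follows from (\ref{GB}) and Proposition \ref{prop:deg}.

(2) We may assume (\ref{sign}), since otherwise $\Rb$ itself is not realizable. Let $\|s\|$ denote the distance from $s$ to $\mathbb Z$. For $0<\alpha\le1$ we have
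\begin{equation}\label{dist}
\|s\|\le2|g(s)|\qquad\text{for all }s<1 .
\end{equation}
Three cases remain.

\emph{Case 1: $\alpha\chi<0$ and $p,q\ge1$.} If $\chi<0<\alpha$, then $g\le1$, while $g(x_j)=x_j\le-1/N$ for some $j$. By (\ref{model}), every $\alpha$-curvature satisfies $\max R\le C\max(-R)$. If $\alpha<0<\chi$, then $g(x_i)\ge-N$ for all $i$, while $g(x_j)\ge x_j\ge1/N$ for some $j$. Hence $\max(-R)\le C\max R$. Each of these inequalities fails for some function with the given signs.

\emph{Case 2: $\chi>0$ and $\alpha=1$.} Here $g(s)\le\|s\|$. Since $\sum_jx_j$ is an integer, (\ref{dist}) gives
\[
g(x_i)\le\|x_i\|\le\sum_{j\ne i}\|x_j\|\le2\sum_{j\ne i}|g(x_j)| .
\]
By (\ref{model}), every $1$-curvature satisfies
\begin{equation}\label{obstruction}
R_i\le C\sum_{j\ne i}|R_j|\qquad\text{for all }i\in V .
\end{equation}
This fails once a single positive value is made large enough.

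\emph{Case 3: $\chi>0$, $0<\alpha<1$ and $q\ge1$.} Prescribe the value $1$ at one positive vertex, labelled $1$, the value $\epsilon^2$ at the other positive vertices, and the value $-\epsilon$ at the negative vertices. Suppose this function is realized, and put $\tau=g(x_1)\in(0,1)$. By (\ref{model}) and (\ref{dist}), we have $-x_j\asymp\tau\epsilon$ at the negative vertices and $\|x_j\|\le C\tau\epsilon^2$ at all other vertices $j\ne1$. For small $\epsilon$, it follows that $x_1=\chi-\sum_{j\neq1}x_j$ is congruent modulo $\mathbb Z$ to a number $\delta$ with $0<\delta\le C\tau\epsilon<1$. As $0<x_1<1$, we get $x_1=\delta$. Then $\tau=g(x_1)\le x_1\le C\tau\epsilon$, which is false for small $\epsilon$.

(3) We adapt the argument of \cite{KW}. The zero function is realized by $u^0$. Suppose $\Rb=R(u)\not\equiv0$. Then $\Rb$ changes sign by (\ref{GB}), and $v=u-u^0$ is not constant. We have $K(u)=\overline Lv$ with $\overline L=\int_0^1L(u^0+tv)\,dt$. The matrix $\overline L$ is symmetric, has zero row sums and nonpositive off-diagonal entries, and satisfies $v^T\overline Lv>0$. Hence
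\[
\alpha\sum_i\Rb_ie^{\alpha u_i^0}=\alpha\sum_iK_i(u)e^{-\alpha v_i}
=\alpha\sum_{i<j}(-\overline L_{ij})(v_i-v_j)(e^{-\alpha v_i}-e^{-\alpha v_j})<0 .
\]

Conversely, suppose $\Rb$ changes sign and satisfies this inequality. Put $G(u)=\frac1\alpha\sum_i\Rb_ie^{\alpha u_i}$. The set $\{G\ge0\}$ is closed, nonempty and invariant under $\R\one$, and it does not contain $u^0$. By Corollary \ref{cor:W}, $W$ descends to a function on $\R^V/\R\one$ that tends to $+\infty$ at infinity. So $W$ attains its minimum over $\{G\ge0\}$ at some $u$. Since $u\notin u^0+\R\one$, we have $\nabla W(u)\ne0$. Also $\nabla G\ne0$. The multiplier rule for an inequality constraint gives $\nabla W(u)=\kappa\nabla G(u)$ with $\kappa>0$, that is, $R(u)=\kappa\Rb$. Adding $\frac{\log\kappa}{\alpha}\one$ to $u$ realizes $\Rb$.
\end{proof}

\subsection{The parameterized discrete uniformization theorem}

We first compute the conformal factor on a sphere with $V=\{1,2,3\}$. Every PL metric on it is the double of a Euclidean triangle, with angles $\theta_i=\Theta_i/2$. Put $\sigma(\theta)=\sin\min\{\theta,\pi/2\}$.

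\begin{lemma}\label{lem:three}
Let $d_0$ and $d(u)$ be the doubles of triangles with angles $\theta^0_i$ and $\theta_i$. Then $(w_i)$ is proportional to $(\sigma(\theta_i^0)/\sigma(\theta_i))$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:GLSW}(d), it suffices to show that $(h_i)$ is proportional to $(\sigma(\theta_i)^2)$. If no angle is obtuse, the two copies of the triangle form a Delaunay triangulation, and $h_i=2l_{jk}^2/(l_{12}l_{13}l_{23})$ is proportional to $\sin^2\theta_i$.

Suppose $\theta_1>\pi/2$, and let $a$ be the altitude from vertex $1$. Flipping the edge $23$ gives a Delaunay triangulation by two isosceles triangles. They have apex $j=2,3$, legs $a/\sin\theta_j$ and base $2a$. Hence $h_j=2\sin^2\theta_j/a$ for $j=2,3$, and $h_1=4/(2a)=2/a$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:unif}}]
(1) If $\alpha\chi=0$, apply Theorem \ref{thm:GLSW}(c) with $K_i=2\pi\chi/N$. Otherwise apply Theorem \ref{thm:KW}(1) to the constant function $\Rb\equiv\chi$, which satisfies (\ref{sign}) because $N>\chi$.

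(2) By (\ref{base}), a solution for the background $d(b)$ has $R_i=\kappa e^{-b_i}$, and $\kappa>0$ by (\ref{GB}). This contradicts (\ref{obstruction}) on the nonempty open set of those $b$ with $e^{-b_1}>C\sum_{j\ne1}e^{-b_j}$.

For the explicit example, let $d_0$ be the double of the triangle with angles $(\pi-2\varphi,\varphi,\varphi)$, where $\varphi=\pi/20$. Put $\psi(\theta)=(\pi-\theta)\sigma(\theta)$. Since $K_i=2(\pi-\theta_i)$, Lemma \ref{lem:three} shows that a metric of constant $1$-curvature satisfies
\[
\psi(\theta_2)=\psi(\theta_3)=\psi(\theta_1)\sin\varphi .
\]
Let $\delta(\theta)=\min\{\theta,\pi-\theta\}$ be the distance from $\theta\in(0,\pi)$ to $\pi\mathbb Z$. From $\frac2\pi\theta\le\sin\theta\le\theta$ on $[0,\frac\pi2]$ we get $\delta\le\psi\le\pi\delta$. As $\theta_1+\theta_2+\theta_3=\pi$,
\[
\psi(\theta_1)\le\pi\delta(\theta_1)\le\pi\big(\delta(\theta_2)+\delta(\theta_3)\big)\le\pi\big(\psi(\theta_2)+\psi(\theta_3)\big).
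\]
Thus $1\le2\pi\sin\varphi<\pi^2/10$, which is false.
\end{proof}

\subsection{Failure of rigidity for $\alpha\chi>0$}

We use two known results.

The first is Rippa's theorem \cite{Rippa}, in the form given for PL surfaces in \cite{BS}. Among all geodesic triangulations with vertex set $V$, the Delaunay triangulations minimize the Dirichlet energy of the linear interpolation of a function on $V$. By Theorem \ref{thm:GLSW}(b) and the cotangent formula, this means that
\begin{equation}\label{rippa}
f^TLf\le2\int_S|\nabla f|^2
\end{equation}
whenever $f$ is continuous and affine on the faces of some geodesic triangulation with vertex set $V$.

The second is the homotopy invariance of critical groups \cite[Chapter I, Section 5]{Chang}. Let $H_t$, $0\le t\le1$, be a $C^2$-continuous family of functions on a closed Euclidean ball, each having the center as its only critical point. If the center is nondegenerate for $H_0$ and for $H_1$, then the two Morse indices are equal. For the constancy of the index of gradient maps in much greater generality, see \cite{GT}.

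\begin{proof}[\textbf{Proof of Theorem \ref{thm:rigid}}]
We begin with (2). Take $\Rb\equiv1$ in Proposition \ref{prop:deg}. By (\ref{base}), the solutions for the background $d(b)$ are the points of $\Phi^{-1}([-\alpha b])$. Since $\Phi$ is a proper $C^1$ map between manifolds of the same dimension, its regular values form an open dense set. Each of them has at least $|\deg\Phi|$ preimages.

For (1), put $\mu=K(u)/2\pi\chi$ and consider the quadratic forms
\[
\Var_\mu(f)=\sum_i\mu_if_i^2-\Big(\sum_i\mu_if_i\Big)^2,\qquad Q_u(f)=f^TL(u)f-2\pi\alpha\chi\Var_\mu(f)
\]
on $X=\R^V/\R\one$. We construct a conformal class on which the index of $Q_u$ varies, and then show that this is incompatible with uniqueness.

By Theorem \ref{thm:GLSW}(c), $S$ carries a PL metric $d_0$ with four cone points, each of curvature $\pi\chi/2$. Around each cone point $v$ choose a small polygon made of congruent isosceles triangles with apex $v$, so that the four polygons are disjoint. Let $\rho$ be the function that is affine on these triangles, equals $0$ at $v$, and equals $1$ on the boundary of the polygon. Given $n$, let $f_v$ equal $k/n$ on $\{\rho=2^{-k}\}$ for $0\le k\le n$, be affine in $\rho$ between these levels, and be constant on each of the two remaining regions. The $n$ rings are similar to one another, so $\int|\nabla f_v|^2=O(1/n)$.

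Choose a geodesic triangulation on whose faces all $f_v$ are affine. Let $V$ be its vertex set, and regard $d_0$ as a metric on $(S,V)$. At $u=0$, the vector $\mu$ equals $1/4$ at the cone points and $0$ elsewhere. If $f=\sum a_vf_v$ is a combination of three of the $f_v$, then $\Var_\mu(f)\ge|a|^2/16$, while $f^TLf=O(|a|^2/n)$ by (\ref{rippa}). We fix $n$ so large that $Q_0$ is negative definite on this three-dimensional space.

On the other hand, there is $u'$ such that $K(u')$ equals $2\pi\chi/3$ at three vertices and $0$ elsewhere. The form $Q_{u'}$ is positive definite on the subspace of $X$ of functions that are constant on these three vertices. This subspace has codimension two.

By Theorem \ref{thm:GLSW}(c), the open set $U=\{u\in X:\chi K_i(u)>0\text{ for all }i\}$ is connected, and its closure contains $0$ and $u'$. So $Q_u$ has index at least $3$ on one nonempty open subset of $U$, and index at most $2$ on another.

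Suppose now that, for every $b$, the problem with background $d(b)$ has at most one solution. Its solutions are the critical points on $X$ of
\[
E_b(u)=W(u)-\frac{2\pi\chi}{\alpha}\log\sum_ie^{\alpha(u_i-b_i)} .
\]
Define $b:U\to X$ by $b(u)_i=u_i-\frac1\alpha\log|K_i(u)|$. Each $u\in U$ is a critical point of $E_{b(u)}$, with Hessian $Q_u$, and by assumption it is the only one. In particular the $C^1$ map $b$ is injective. By invariance of domain and Sard's theorem, $Db$ is invertible on a dense subset of $U$. Differentiating the identity $(\nabla E_{b(u)})(u)=0$ gives the matrix identity
\[
Q_u=-2\pi\alpha\chi\,\Var_\mu\cdot Db ,
\]
and $\Var_\mu$ is positive definite on $X$ for $u\in U$. So $Q_u$ is nondegenerate on a dense subset of $U$.

Hence there is a path $u(t)$ in $U$ at whose endpoints $Q$ is nondegenerate with different indices. The family $H_t(z)=E_{b(u(t))}(u(t)+z)$, $|z|\le 1$, contradicts the homotopy invariance of critical groups. Therefore some background $d(b)$ admits two solutions.
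\end{proof}

\section{$\alpha$-flows with surgery on discrete Riemann surfaces}\label{sec4}

Let $\alpha\ne0$. The quantity $Z=\sum_iw_i^\alpha$ is constant along both flows (\ref{flows}). Put
\[
E(u)=W(u)-\frac{2\pi\chi}{\alpha}\log\sum_iw_i^\alpha,\qquad\text{so that}\qquad\frac{\partial E}{\partial u_i}=w_i^\alpha(R_i-R_{av}).
\]
Along the $\alpha$-Yamabe flow and the $\alpha$-Calabi flow we have, respectively,
\begin{equation}\label{dE}
\frac{dE}{dt}=-\sum_iw_i^\alpha(R_i-R_{av})^2\le0\qquad\text{and}\qquad\frac{dE}{dt}=-R^TLR\le0 .
\end{equation}
By Corollary \ref{cor:W},
\begin{equation}\label{Egrowth}
E(u)=2\pi\sum_i(u_i-\min u)+O(1)-\begin{cases}0,&\alpha<0,\\ 2\pi\chi(\max u-\min u),&\alpha>0.\end{cases}
\end{equation}

\subsection{Convergence of the flows}

In this subsection the initial value is arbitrary, and constants may depend on it. The first lemma is the classical argument of \L ojasiewicz \cite{Loj}, applied cell by cell. His inequality states that if $H$ is real analytic near $u^*$, then $|H-H(u^*)|^\nu\le C|\nabla H|$ near $u^*$ for some $\nu\in(0,1)$.

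\begin{lemma}\label{lem:loj}
If $\max u-\min u$ is bounded along a maximal solution of either flow, then the solution exists for all $t\ge 0$ and converges to a metric of constant $\alpha$-curvature.
\end{lemma}

\begin{proof}
Since $Z$ is constant, the solution stays in a compact set. So it exists for all $t\geq 0$ and has an accumulation point $u^*$. On this compact set the positive eigenvalues of $L$ are bounded away from $0$ and $\infty$. As $R_{av}$ is a weighted mean of the $R_i$, (\ref{dE}) gives, for both flows,
\[
-\frac{dE}{dt}\ge c|\nabla E|^2,\qquad\Big|\frac{du}{dt}\Big|\le C|\nabla E| .
\]
The finitely many sets $D_\T$ that contain $u^*$ cover a neighborhood of $u^*$. On each of them, $E$ and $\nabla E$ agree with a function analytic near $u^*$ and its gradient. Taking the largest exponent, we get $|E-E(u^*)|^\nu\le C|\nabla E|$ on a ball $B$ centered at $u^*$.

The function $\eta(t)=E(u(t))-E(u^*)$ decreases to $0$. If it vanishes at some time, the solution is stationary from then on. Otherwise, as long as $u(t)\in B$,
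\[
-\frac{d}{dt}\eta^{1-\nu}\ge c\,\eta^{-\nu}|\nabla E|^2\ge c\,\Big|\frac{du}{dt}\Big| .
\]
Start from a time at which $|u-u^*|$ and $\eta$ are small. This inequality shows that the solution never leaves $B$ and has finite length. Hence $u(t)\to u^*$. Finally $\nabla E(u^*)=0$, because $\int_0^\infty|\nabla E|^2dt<\infty$.
\end{proof}

On the projective plane with $\alpha>0$, the energy does not control $\max u-\min u$, and a further argument is needed.

\begin{proposition}\label{prop:RP2}
If $\chi=1$ and $0<\alpha<1$, then $\max u-\min u$ is bounded along both flows.
\end{proposition}

\begin{proof}
At each time let $i$ be a vertex at which $u$ is largest. By (\ref{Egrowth}),
\[
E=2\pi\sum_{j\ne i}(u_j-\min u)+O(1).
\]
So $E$ is bounded below. By (\ref{dE}), there is $M$ such that $w_j\le Mm$ for all $j\ne i$ along the flow. Put
\[
\epsilon=\frac m{w_i},\qquad s=1-\frac{w_i^\alpha}Z .
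\]
Since $N\ge2$, we have $s\asymp\epsilon^\alpha$. It suffices to bound $s$ away from zero.

Fix a small $s_0<s(0)$. Consider a time interval on which $s<s_0$, with $s=s_0$ at its left endpoint $t_0$. The vertex $i$ does not change on this interval. Let $\rho$ be the mean of the $R_j$, $j\ne i$, with weights $w_j^\alpha$. By (\ref{GB}), $\sum_{j\ne i}K_j=\Theta_i$. So Proposition \ref{prop:key} gives
\[
\rho=\frac{\Theta_i}{Zs}\le C\epsilon^{1-\alpha},\qquad R_i=\frac{2\pi-\Theta_i}{Z(1-s)}\ge\frac{2\pi-C\epsilon}{Z}.
\]
As $\alpha<1$, we have $R_i-\rho\ge c>0$ if $s_0$ is small enough.

For the $\alpha$-Yamabe flow, $R_{av}=(1-s)R_i+s\rho<R_i$. So $u_i$ decreases and $s$ increases on the interval. Hence no such interval exists, and $s\geq s_0$ at all times.

For the $\alpha$-Calabi flow, put $D=R^TLR=-dE/dt$ and $\Omega=\sum_{e\ni i}\omega_e$. Lemma \ref{lem:gap} gives $\Omega\le C\epsilon\le Cs$, and $|R_j-\rho|\le C\sqrt D$ for $j\ne i$. Using $c-C\sqrt D\ge-\frac{C^2}{4c}D$, we obtain
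\[
\frac{ds}{dt}=\frac\alpha Z\sum_{e=ij}\omega_e(R_i-R_j)\ge\frac\alpha Z\,\Omega\,(c-C\sqrt D)\ge-C'sD=C's\frac{dE}{dt},
\]
where the sum runs over the edges at $i$. Therefore $\log s(t)\ge\log s_0-C'\big(E(u(0))-\inf E\big)$ on every such interval.
\end{proof}

\subsection{The exact range of convergence}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:flow}}]
For $\alpha=0$, convergence is proved in \cite{GLSW,ZX}. Let $\alpha\ne0$. If $\alpha<0$ or $\chi\le0$, then (\ref{Egrowth}) gives $E\ge2\pi(\max u-\min u)-C$. So $\max u-\min u$ is bounded along the flow by (\ref{dE}). If $\chi=1$ and $0<\alpha<1$, it is bounded by Proposition \ref{prop:RP2}. In all these cases Lemma \ref{lem:loj} gives convergence.

It remains to find metrics $d_0$ for which the flows do not converge when $\chi=2$, $\alpha>0$, and when $\chi=1$, $\alpha\ge1$. In both examples below, $R_j=R_2$ for all $j\ne1$ along the flow. With $y=u_1-u_2$, the two flows then give
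\[
\frac{dy}{dt}=R_2-R_1\qquad\text{and}\qquad\frac{dy}{dt}=\big(w_1^{-\alpha}L_{11}-w_2^{-\alpha}L_{21}\big)(R_2-R_1),
\]
where $L_{11}>0\ge L_{21}$. We shall choose $d_0$ so that $R_1<R_2$ whenever $y\ge0$. Since $y(0)=0$, the solution then stays in $\{y\ge0\}$, and it cannot converge to a metric of constant $\alpha$-curvature. In both examples all $K_i$ are positive, and
\[
\frac{R_1}{R_2}=\frac{K_1}{K_2}\,e^{-\alpha y}.
\]

Let $\chi=2$ and $\alpha>0$. Let $d_0$ be the double of the triangle with angles $(\pi-2\varphi,\varphi,\varphi)$, where $\varphi<\pi/4$ and $\sin^\alpha\varphi\le1/2$. By symmetry and uniqueness of solutions, both flows stay in the plane $u_2=u_3$. On this plane $\theta_2=\theta_3<\pi/2$, and Lemma \ref{lem:three} gives
\[
e^{-y}=\frac{\sigma(\theta_1)}{\sigma(\theta_2)}\sin\varphi .
\]
Let $y\ge0$. If $\theta_1>\theta_2$, then $K_1<K_2$, and so $R_1<R_2$. If $\theta_1\le\theta_2$, then $e^{-\alpha y}\le\sin^\alpha\varphi\le1/2$ and $K_1<2\pi<2K_2$, so again $R_1<R_2$.

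Let $\chi=1$ and $\alpha\ge1$. Take any PL metric on $S$ with $V=\{1,2\}$, for instance a square with antipodal boundary points identified. Let $d_0$ be the metric obtained from it by the conformal factor $u=(-T,0)$. By (\ref{GB}), $K_1=\Theta_2$ and $K_2=\Theta_1$. Proposition \ref{prop:key}, applied to the original metric, gives $K_1/K_2\le Ce^{y-T}$ with $C$ independent of $T$. Hence, for $T>\log C$ and all $y\ge0$,
\[
\frac{R_1}{R_2}\le Ce^{-T}e^{(1-\alpha)y}<1 .\qedhere
\]
\end{proof}

\end{document}
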